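\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\def\W{\mathcal W}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ld}{ld}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Automorphisms of the Weyl algebra\\ and the Hamiltonians that preserve it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evolution generated by a Schr\"odinger operator with a locally square integrable potential preserves the Weyl $C^*$-algebra if and only if the potential is a polynomial of degree at most two. We prove this, together with a version for variable metrics and magnetic fields. We also describe all the automorphisms of the algebra for finitely many degrees of freedom, and we show that for Bose fields every translation invariant automorphism is quasi-free.
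\end{abstract}

\section{Introduction}

To put the canonical commutation relations in bounded form, Hermann Weyl replaced positions and momenta by their imaginary exponentials. One starts with a real symplectic space $(\Xi,\sigma)$ and with unitaries $w(f)$, $f\in\Xi$, which multiply according to the cocycle $e^{i\sigma/2}$. They generate a simple $C^*$-algebra $\W$ \cite{Sl,MSTV}. The symplectic maps and the characters of $\Xi$ induce automorphisms of $\W$, called quasi-free. For $\Xi=\R^{2n}$ the algebra acts in $L^2(\R^n)$, and every quadratic Hamiltonian evolves it by such automorphisms.

It is an old problem to decide whether any other Schr\"odinger operator $H=-\frac12\Delta+V$ satisfies $e^{itH}\W e^{-itH}=\W$ for all $t$. In 1974 Fannes and Verbeure \cite{FV} gave a negative answer for non-trivial potentials which are either almost periodic or in $L^1(\R)\cap L^\infty(\R)$. The expectation that this obstruction is general was the first motivation of Buchholz and Grundling for introducing the resolvent algebra \cite{BG}, and \cite{FV} is still the result invoked in recent work \cite{X1,X2}. It does not cover the anharmonic oscillator or the Coulomb potential, and we know of no earlier result that does.

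Here we solve the problem in every dimension, for every real $V\in L^2_{\rm loc}$ and every self-adjoint realization: the algebra is preserved exactly when $V$ is a polynomial of degree at most two. No sign or growth condition is imposed. The obstruction is in fact local. If $H$ preserves $\W$ and is given on some ball by a second order operator with non-degenerate principal part, then on that ball the metric and the magnetic field are constant and the potential is quadratic, whatever $H$ does elsewhere (Theorem \ref{main}).

The proof has two ingredients. The first is that every automorphism of $\W$ has a linear symplectic part; this comes from the non-separability of $\W$. The second is an average in time of the evolved Weyl operators, taken in the representation defined by the trace. These averages belong to $\W$, so their Heisenberg equation can be read in $L^2(\R^n)$. Under a boost by $\xi$ they vary almost periodically, while $H$ varies polynomially. Separating the powers of $\xi$ then determines the coefficients of $H$.

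The linear part has two further uses. Together with the $K$-theory of a twisted crossed product, it leads to a list of all the automorphisms when $\Xi=\R^{2n}$. Up to inner and quasi-free ones, they are implemented by $e^{i\Op(F)}$, where the symbol $F$ has almost periodic derivatives (Theorem \ref{aut}). For infinitely many degrees of freedom, it shows that an automorphism commuting with the space translations, or conserving the particle number, is quasi-free (Corollaries \ref{sym} and \ref{fock}).

\section{The $C^*$-algebra associated to a symplectic space}

Let $\Xi$ be a real vector space with a symplectic form $\sigma$. A set $K\subset\Xi$ is called \emph{separating} if $\sigma(K,f)=\{0\}$ implies $f=0$. We always assume that $\Xi$ has a countable separating subset. This holds in finite dimension, for separable pre-Hilbert spaces and for the usual spaces of test functions.

The \emph{Weyl algebra} $\W$ is the unique $C^*$-algebra generated by unitaries $w(f)$ with
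\begin{equation}\label{weyl}
w(f)w(g)=e^{\frac i2\sigma(f,g)}w(f+g),\qquad f,g\in\Xi .
\end{equation}
Let $\Sigma$ be the compact group of all characters of the discrete group $\Xi$. For $\omega\in\Sigma$, $S\in{\rm Sp}(\Xi)$ and $z\in\Xi$ one has automorphisms
$$
\theta_\omega[w(f)]=\omega(f)w(f),\qquad \gamma_S[w(f)]=w(Sf),\qquad \beta_z=\Ad w(z).
$$
Note that $\beta_z[w(f)]=e^{i\sigma(z,f)}w(f)$. The automorphisms $\theta_\omega\gamma_S$ are called \emph{quasi-free}.

Averaging over $\Sigma$ gives a faithful tracial state $\tau$, with $\tau(w(f))=0$ for $f\ne0$. The formula for $\beta_z$ shows that there is no other tracial state, so every automorphism preserves $\tau$. The \emph{support} of $b\in\W$ is the countable set $\supp b=\{f\mid\tau(w(f)^*b)\neq0\}$. For a subgroup $K\subset\Xi$, averaging over the annihilator of $K$ gives a conditional expectation $E_K$ onto
$$
\W(K):=C^*\{w(k)\mid k\in K\}=\{b\in\W\mid\supp b\subset K\}.
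$$
Every separable subset of $\W$ lies in some $\W(K)$ with $K$ countable.

\begin{Lemma}\label{eigen}
Let $K$ be a separating $\Q$-subspace of $\Xi$ and let $\ell:K\to\R$ be $\Q$-linear. If $0\neq b\in\W$ and $w(k)bw(k)^*=e^{i\ell(k)}b$ for all $k\in K$, then $b$ is a multiple of some $w(h)$, and $\ell=\sigma(\cdot,h)|_K$.
\end{Lemma}

\begin{proof}
If $h\in\supp b$, then $e^{i\sigma(k,h)}=e^{i\ell(k)}$ on $K$. Replacing $k$ by its rational multiples we get $\sigma(k,h)=\ell(k)$, and this determines $h$.
\end{proof}

For a unitary $u\in\W$ with $\|u-1\|<1$ we put $\ld(u):=\tau(\log u)$, a local form of the determinant of \cite{HS}. It is invariant under automorphisms and $\ld(u^*)=-\ld(u)$. The only scalar with $\ld(u)=0$ is $1$. If $\|u_j-1\|<1/4$, then
\begin{equation}\label{det}
\ld(u_1u_2u_3u_4)=\ld(u_1)+\dots+\ld(u_4).
\end{equation}
Indeed, the path $u(s)=\prod_je^{s\log u_j}$, $0\le s\le1$, satisfies $\|u(s)-1\|<1$, and the derivative of $\ld(u(s))$ is $\tau(u(s)^{-1}u'(s))=\sum_j\ld(u_j)$.

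\section{The linear part of an automorphism}

\begin{Proposition}\label{linear}
For every automorphism $\Phi$ of $\W$ there is a unique linear map $S=S_\Phi:\Xi\to\Xi$ such that the unitaries
$$
a(f):=\Phi[w(f)]\,w(Sf)^*,\qquad f\in\Xi,
$$
all lie in $\W(K)$ for one countable subgroup $K$. The map $\Phi\mapsto S_\Phi$ is a group morphism into ${\rm Sp}(\Xi)$. One has
\begin{equation}\label{coc}
a(f+g)=a(f)\,\beta_{Sf}[a(g)],
\end{equation}
and ${\rm dist}(a(f),\T1)\to0$ when $f\to0$ in any finite-dimensional subspace.
\end{Proposition}

The proof starts with a standard reduction to a separable subalgebra (see \cite{Fa}). Its third step is a variant of the fact that Borel maps which are additive modulo a countable group are linear modulo that group \cite{KR,Fr}.

\begin{proof}
\emph{Step 1.} Start with a countable separating $\Q$-subspace $K_0$. Choose countable $\Q$-subspaces $K_{m+1}\supset K_m$ with $\Phi^{\pm1}[\W(K_m)]\subset\W(K_{m+1})$. Their union $K$ satisfies $\Phi[\W(K)]=\W(K)$.

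Fix $f$, let $u=\Phi[w(f)]$ and pick $g\in\supp u$. Then $u_1:=E_K(uw(g)^*)w(g)$ is not zero. For $k\in K$ the unitary $v=\Phi[w(k)]$ lies in $\W(K)$ and $vuv^*=e^{i\sigma(k,f)}u$. Since $E_K$ is a bimodule map and $w(g)$ normalizes $\W(K)$, the same relation holds for $u_1$. By Lemma \ref{eigen}, $\Phi^{-1}(u_1)$ is a multiple of $w(f)$. Hence
\begin{equation}\label{coset}
\Phi[w(f)]\in\W(K)\,w(g).
\end{equation}

\emph{Step 2.} Let $K^\sharp$ be the real vector space of $\Q$-linear maps $K\to\R$, with the Polish topology of pointwise convergence. We regard $\Xi$ as a real subspace of $K^\sharp$ through $g\mapsto\sigma(g,\cdot)$. The action $\beta$ on $\W(K)$ extends continuously to $K^\sharp$ by $\beta_\ell[w(k)]=e^{i\ell(k)}w(k)$.

Fix a finite-dimensional subspace $\mathcal E\subset\Xi$. Let $\mathscr G$ consist of the triples $(f,\ell,a)$, with $f\in\mathcal E$, $\ell\in K^\sharp$ and $a$ a unitary of $\W(K)$, such that
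$$
\Phi\circ\beta_f=\Ad a\circ\beta_\ell\circ\Phi\quad\text{on }\W(K).
$$
This is a closed condition and $\W(K)$ is separable. So $\mathscr G$ is a Polish group for the product
$(f,\ell,a)(f',\ell',a')=(f+f',\ell+\ell',a\beta_\ell(a'))$.

By (\ref{coset}), the first projection $\mathscr G\to\mathcal E$ is onto. By Lemma \ref{eigen}, its kernel consists of the triples $(0,-h,\lambda w(h))$ with $h\in K$, $\lambda\in\T$. Comparing an arbitrary element of $\mathscr G$ with one given by (\ref{coset}), we get
\begin{equation}\label{fibre}
\ell\in\Xi\quad\text{and}\quad\Phi[w(f)]\in\T\,a\,w(\ell)\qquad\text{for all }(f,\ell,a)\in\mathscr G .
\end{equation}

\emph{Step 3.} Let $\mathscr O\subset\mathscr G$ be the symmetric neighbourhood of the unit defined by $\|a-1\|<1/4$. Applying $\tau$ shows that $\|\lambda w(h)-1\|\geq1$ for $h\ne0$. Therefore, if a product of three elements of $\mathscr O$ has first component $0$, its second component is $0$ too.

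A continuous surjective morphism of Polish groups is open \cite[Th.~1.2.6]{BK}. Thus for each $f$ in a ball of $\mathcal E$ around $0$ there is a triple $(f,s(f),a)\in\mathscr O$. By the previous paragraph $s(f)$ is unique, and $s(f+g)=s(f)+s(g)$ when $f,g,f+g$ are in the ball. Openness, applied to smaller neighbourhoods, shows that $s(f)\to0$ as $f\to0$ and that $a$ can be chosen to tend to $1$.

So $S_{\mathcal E}f:=Ns(f/N)$, for $N$ large, is a well-defined continuous additive map, hence it is $\R$-linear. By (\ref{fibre}) it takes values in $\Xi$ and has the stated behaviour near $0$. Moreover $\Phi[w(f)]=\Phi[w(f/N)]^N$ belongs to $\W(K)w(S_{\mathcal E}f)$ for all $f\in\mathcal E$.

\emph{Step 4.} A real linear map with countable range is zero. Hence the maps $S_{\mathcal E}$ are restrictions of a single map $S$, and $S$ is unique. If $\Phi'$ is another automorphism, then $\Phi'[\W(K)]$ is separable, so uniqueness gives $S_{\Phi'\Phi}=S_{\Phi'}S_\Phi$. In particular $S$ is invertible.

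For small $f,g\in\mathcal E$ take $(f,Sf,a),(g,Sg,b)\in\mathscr O$. The commutation relation between $\Phi[w(f)]$ and $\Phi[w(g)]$ reads
$$
a\,\beta_{Sf}(b)\,\beta_{Sg}(a)^*\,b^*=e^{i[\sigma(f,g)-\sigma(Sf,Sg)]}.
$$
By (\ref{det}) this scalar is $1$. By bilinearity $S$ is symplectic, and then (\ref{coc}) follows from (\ref{weyl}).
\end{proof}

\section{The Schr\"odinger representation}

From here through Section \ref{secaut} we take $\Xi=\R^n\times\R^n$ and $\sigma((x,p),(x',p'))=x\cdot p'-p\cdot x'$. We realize $\W$ in $L^2(\R^n)$ by
$$
[w(x,p)\psi](y)=[e^{i(p\cdot Q+x\cdot P)}\psi](y)=e^{ip\cdot(y+x/2)}\psi(y+x),
$$
where $P=-i\nabla$. Scalar products are antilinear in the first variable. The normalized Gaussian is denoted by $\psi_0$ and the projection onto it by $\pi_0$. Now $\beta_z$ acts on all bounded operators, and $z\mapsto\beta_z(b)$ is norm continuous for $b\in\W$.

We write $\Sigma$ additively and identify $z\in\Xi$ with $e^{i\sigma(z,\cdot)}\in\Sigma$. Then $\Xi$ is dense in $\Sigma$, one has $\theta_z=\beta_z$, and the almost periodic functions on $\Xi$ are the restrictions of the elements of $C(\Sigma)$.

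\begin{Definition}
A self-adjoint operator $H$ in $L^2(\R^n)$ is {\rm admissible} if $\alpha_t:=\Ad e^{itH}$ maps $\W$ onto $\W$ for every $t\in\R$.
\end{Definition}

\begin{Lemma}\label{flow}
Let $H$ be admissible, and let $S_t$ and $a_t$ be associated to $\alpha_t$ by Proposition \ref{linear}. Then $f\mapsto a_t(f)$ is norm continuous for each $t$, and $S_t=e^{tL}$ for a matrix $L$ of trace zero.
\end{Lemma}

\begin{proof}
As $f\to0$, the unitary $a_t(f)$ tends strongly to $1$ and its distance to $\T1$ tends to $0$. So it tends to $1$ in norm, and (\ref{coc}) gives continuity everywhere.

Since $\|w(f)-w(g)\|\ge1$ for $f\neq g$, a linear map $S$ equals $S_t$ if and only if
$$
\inf_{k\in\mathbb N}\ \sup_{|f|\le1/k}\|\alpha_t[w(f)]-w(Sf)\|=0 .
$$
Each supremum is lower semicontinuous in $(t,S)$. Thus the morphism $t\mapsto S_t\in{\rm Sp}(\Xi)$ has a Borel graph. It is therefore Borel, hence continuous \cite[14.12 and 9.10]{Ke}.
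\end{proof}

The rest of this section is only needed in Section \ref{secaut}. Let $\mathbb B_{\rm u}$ be the $C^*$-algebra of bounded operators $T$ for which $z\mapsto\beta_z(T)$ is norm continuous. The next statement is a case of Werner's correspondence theorem \cite{We}.

\begin{Lemma}\label{werner}
If $T\in\mathbb B_{\rm u}$ and $h(z)=\<\psi_0,\beta_{-z}(T)\psi_0\>$ is almost periodic, then $T\in\W$.
\end{Lemma}

\begin{proof}
The anti-Wick map $h\mapsto(2\pi)^{-n}\int h(z)\beta_z(\pi_0)dz$ is contractive and sends characters to multiples of Weyl operators. So it sends our $h$ into $\W$. The image of $h$ is $\int\mu(z)\beta_z(T)dz$, for a Gaussian $\mu$. The translates of $\mu$ span a dense subspace of $L^1(\Xi)$, hence $\int\rho(z)\beta_z(T)dz\in\W$ for every $\rho\in L^1(\Xi)$. Now let $\rho$ run through an approximate unit.
\end{proof}

We normalize the Weyl calculus \cite{Fo} by $\Op(e^{i\sigma(\cdot,f)})=w(f)$, so that $\beta_z[\Op(F)]=\Op[F(\cdot+z)]$. Let $\mathscr F_{\rm b}$ be the Fr\'echet space of smooth real functions on $\Xi$ with $F(0)=0$ and with bounded derivatives of every positive order. Such a function can be written as $\sum_jz_jF_j$, where $F_j(z)=\int_0^1(\partial_jF)(sz)ds$ is bounded together with all its derivatives.

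By the Calder\'on--Vaillancourt theorem, $\Op(F)\psi$ depends continuously on $F\in\mathscr F_{\rm b}$ for each Schwartz function $\psi$. For the same reason $\Op(F)$ and its commutator with $P^2+Q^2$ are bounded relative to $(P^2+Q^2)^{1/2}$. So $\Op(F)$ is essentially self-adjoint on the Schwartz space, by Nelson's commutator theorem, and $F\mapsto e^{i\Op(F)}$ is strongly continuous \cite[Th.~X.37, VIII.25, VIII.21]{RS}. Finally $e^{i\Op(F)}\in\mathbb B_{\rm u}$, because
$$
\|\beta_z(e^{i\Op(F)})-e^{i\Op(F)}\|\le\|\Op[F(\cdot+z)-F]\|=O(|z|).
$$

\section{The averaged Weyl operators}

A strong integral of elements of $\W$ usually lies outside $\W$. We integrate instead in the representation defined by $\tau$. This discards the frequencies that move with time, much as one extracts the continuous part of a weakly measurable unitary group in a non-separable Hilbert space \cite{SN}.

\begin{Lemma}\label{mean}
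Let $X:\R\to\W$ be bounded and strongly continuous in $L^2(\R^n)$, and let $\chi\in L^1(\R)$. There is a unique element $I=\oint\chi(t)X(t)dt$ of $\W$ such that
$$
\tau(bI)=\int\chi(t)\,\tau(bX(t))\,dt\qquad\text{for all }b\in\W .
$$
It satisfies $\|I\|\le\int|\chi(t)|\,\|X(t)\|\,dt$.
\end{Lemma}

\begin{proof}
Let $\mu_k$ be the centered Gaussian measure on $\Xi$ with covariance $k\cdot{\rm id}$. The normal states $b\mapsto\int\<\psi_0,\beta_z(b)\psi_0\>d\mu_k(z)$ converge to $\tau$ on Weyl operators, hence on $\W$. So for every bounded weakly Borel $X:\R\to\W$, the functions $\tau(b_1^*X(t)b_2)$ are Borel. Their integrals against $\chi$ are the matrix elements of an operator $I(X)$ in the GNS space of $\tau$, with
\begin{equation}\label{bound}
\|I(X)\|\le\int|\chi(t)|\,\|X(t)\|\,dt .
\end{equation}
The GNS representation is faithful, so we only have to show that $I(X)$ lies in the image of $\W$.

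Suppose first that $X(t)=c(t)w(g(t))$, with $c$ and $g$ Borel and $c$ bounded. Taking Weyl operators for $b_1,b_2$, one finds
$$
I(X)=\sum_{h\in\Xi}\Big(\int_{\{g=h\}}\chi(t)c(t)\,dt\Big)w(h),
$$
an absolutely convergent series in $\W$.

Now let $X$ be strongly continuous and fix $\varepsilon>0$. For $N\in\mathbb N$ consider the set of all $(t,c_1,\dots,c_N,g_1,\dots,g_N)$ such that
\begin{equation}\label{closed}
|c_j|\le N,\qquad|g_j|\le N,\qquad\Big\|X(t)-\sum_{j}c_jw(g_j)\Big\|\le\varepsilon .
\end{equation}
It is closed, because the norm is strongly lower semicontinuous. Since the $c_j,g_j$ range over a compact set, its projection $T_N\subset\R$ is closed, and over $T_N$ it has a Borel section \cite[18.18]{Ke}. Define $X_N(t)=\sum_jc_j(t)w(g_j(t))$ on $T_N$ by means of this section, and $X_N=0$ elsewhere. Then $I(X_N)\in\W$. The sets $T_N$ increase to $\R$, so (\ref{bound}) gives $\limsup_N\|I(X)-I(X_N)\|\le\varepsilon\|\chi\|_1$.
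\end{proof}

\begin{Definition}
Let $H$ be admissible. For $\chi\in C_c^\infty(\R)$ and $f\in\Xi$, the {\rm averaged Weyl operator} is
$$
B(\chi,f):=\oint\chi(t)\,\alpha_t[w(S_{-t}f)]\,dt=b(\chi,f)\,w(f),
$$
where $b(\chi,f):=\oint\chi(t)\,a_t(S_{-t}f)\,dt$.
\end{Definition}

For a symmetric operator $\mathcal D$ and a bounded operator $B$, we write $[\mathcal D,B]$ for the form $(\varphi,\psi)\mapsto\<\mathcal D\varphi,B\psi\>-\<\varphi,B\mathcal D\psi\>$. Integrals with respect to $f$ are ordinary weak integrals in $L^2(\R^n)$. We denote by $D$ the divergence-free vector field $Lf\cdot\nabla_f$ on $\Xi$.

\begin{Proposition}\label{heis}
The map $f\mapsto b(\chi,f)\in\W$ is norm continuous, and $b(\chi,0)=\int\chi$. For every $\rho\in C_c^\infty(\Xi)$ one has, as forms on the domain of $H$,
\begin{equation}\label{eq}
\int\rho(f)\,i[H,B(\chi,f)]\,df=-\int\big\{\rho(f)B(\chi',f)+(D\rho)(f)B(\chi,f)\big\}\,df .
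\end{equation}
\end{Proposition}

\begin{proof}
Continuity follows from Lemma \ref{flow}, the bound (\ref{bound}) and dominated convergence. The value at $0$ is clear. Since $\alpha_s$ preserves $\tau$, it commutes with $\oint$, and a change of variable gives
$$
\alpha_s[B(\chi,f)]=B(\chi(\cdot-s),S_sf).
$$
As $\det S_s=1$, it follows that
$$
\int\rho(f)\,\<e^{-isH}\varphi,B(\chi,f)e^{-isH}\psi\>\,df=\int\rho(S_{-s}f)\,\<\varphi,B(\chi(\cdot-s),f)\psi\>\,df .
$$
Now differentiate at $s=0$, using $\|B(\chi,f)\|\le\|\chi\|_1$.
\end{proof}

\section{The admissible Hamiltonians}

Let $\Omega\subset\R^n$ be non-empty, open and connected. On $\Omega$ we are given a smooth field $G=(G^{jk})$ of invertible real symmetric matrices, a smooth real vector potential $A$ and a real function $V\in L^2_{\rm loc}(\Omega)$. We set
$$
\mathcal H:=\frac12\sum_{j,k}\Pi_j\,G^{jk}\,\Pi_k+V,\qquad\Pi_j:=P_j-A_j .
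$$
Our main result is the following.

\begin{Theorem}\label{main}
Let $H$ be a self-adjoint operator in $L^2(\R^n)$ which extends $\mathcal H|_{C_c^\infty(\Omega)}$.
\begin{enumerate}
\item[(i)] If $H$ is admissible, then $G$ and the magnetic field $dA$ are constant, and $V$ agrees almost everywhere in $\Omega$ with a polynomial of degree at most two.
\item[(ii)] Let $\Omega=\R^n$. Then $H$ is admissible if and only if $G$ is constant, $V$ is a polynomial of degree at most two, and $A(y)=\Gamma y+\nabla\Lambda(y)$. Here $\Gamma$ is a real matrix and $\Lambda$ is a smooth real function such that $e^{i[\Lambda(\cdot+x)-\Lambda]}$ is almost periodic for every $x\in\R^n$.
\end{enumerate}
\end{Theorem}

As in the high velocity method of scattering theory \cite{EW}, we test the dynamics on strongly boosted states. The next lemma turns this into exact identities.

\begin{Lemma}\label{ap}
If $\sum_{|\nu|\le m}\xi^\nu h_\nu(\xi)=0$ on $\R^n$ and all the $h_\nu$ are almost periodic, then all the $h_\nu$ vanish.
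\end{Lemma}

\begin{proof}
Fix $\xi,e\in\R^n$. There are $r_k\to\infty$ such that $h_\nu(\xi+r_ke)\to h_\nu(\xi)$ for every $\nu$. Evaluating at $\xi+r_ke$ and dividing by $r_k^m$ gives $\sum_{|\nu|=m}e^\nu h_\nu(\xi)=0$. Since $e$ is arbitrary, $h_\nu=0$ for $|\nu|=m$. One concludes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ is admissible. By connectedness we may assume that $\Omega$ is a ball or $\R^n$. All forms are considered on $C_c^\infty(\Omega)$. We write $f=(x,p)$, denote by $v(f)\in\R^n$ the first component of $Lf$, and put $\Omega_x:=\Omega\cap(\Omega-x)$.

\emph{Step 1: boosts.} The operator $M_\xi=e^{i\xi\cdot Q}$ preserves $C_c^\infty(\Omega)$, and there
$$
M_\xi^*HM_\xi=\mathcal H+\xi\cdot J+\tfrac12\,\xi\cdot G\xi,\qquad J^j:=\tfrac12\sum_k(G^{jk}\Pi_k+\Pi_kG^{jk}).
$$
We also have $M_\xi^*w(f)M_\xi=e^{ix\cdot\xi}w(f)$. Put $B^\xi(\chi,f):=M_\xi^*b(\chi,f)M_\xi\,w(f)$. Apply (\ref{eq}) to the vectors $M_\xi\varphi,M_\xi\psi$, with $\rho(f)e^{-ix\cdot\xi}$ in place of $\rho(f)$. The result is
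\begin{multline*}
\int\rho\;i\big[\mathcal H+\xi\cdot J+\tfrac12\xi\cdot G\xi,\,B^\xi(\chi,f)\big]\,df\\
=-\int\big\{\rho\,B^\xi(\chi',f)+(D\rho-i\,\xi\cdot v\,\rho)\,B^\xi(\chi,f)\big\}\,df .
\end{multline*}

For $b\in\W$ the map $\xi\mapsto M_\xi^*bM_\xi$ is almost periodic in norm. Its mean is $E(b)$, where $E:=E_{\{0\}\times\R^n}$, and $E(b)$ is the operator of multiplication by an almost periodic function. Both facts are clear for Weyl operators and extend by density.

Since $b(\chi,f)$ is norm continuous in $f$, the identity above is polynomial in $\xi$ with almost periodic coefficients. By Lemma \ref{ap} it holds for each power of $\xi$ separately, and we may then take means. With $B_0(\chi,f):=E[b(\chi,f)]\,w(f)$ we obtain, for every $\chi$,
\begin{gather}
[G^{jk},B_0(\chi,f)]=0,\label{e2}\\
[J^j,B_0(\chi,f)]=v_j(f)\,B_0(\chi,f),\label{e1}\\
\int\rho\;i[\mathcal H,B_0(\chi,f)]\,df=-\int\big\{\rho\,B_0(\chi',f)+(D\rho)\,B_0(\chi,f)\big\}\,df .\label{e0}
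\end{gather}
In (\ref{e2}) and (\ref{e1}) the test function $\rho$ has been removed, by continuity in $f$.

\emph{Step 2: the metric and the magnetic field.} The operator $B_0$ is a weighted shift,
$$
[B_0(\chi,f)\psi](y)=U_\chi(f,y)\,\psi(y+x),
$$
where $U_\chi$ is jointly continuous and almost periodic in $y$. Fix $\chi$ with $\int\chi=1$. Choose $r>0$, smaller than the radius of $\Omega$, such that $\|b(\chi,f)-1\|<1$ for $|f|<r$. From now on $|f|<r$, so that $U_\chi(f,\cdot)$ has no zeros.

By (\ref{e2}), $G(y+x)=G(y)$ on $\Omega_x$ for all small $x$. Hence $G$ is constant. Then (\ref{e1}) says that, in the sense of distributions on $\Omega_x$,
\begin{equation}\label{grad}
-i\nabla_yU_\chi(f,y)=\big[G^{-1}v(f)+A(y)-A(y+x)\big]\,U_\chi(f,y).
\end{equation}
So $U_\chi(f,\cdot)$ is smooth there. Since it has no zeros, the $1$-form $A-A(\cdot+x)$ is closed. Hence $dA$ is constant, and $A(y)=\Gamma y+\nabla\Lambda(y)$ on $\Omega$ for a real matrix $\Gamma$ and a smooth real $\Lambda$.

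Put $k(f):=G^{-1}v(f)-\Gamma x$, which is real and linear in $f$. Solving (\ref{grad}) on the convex set $\Omega_x$ gives
\begin{equation}\label{form}
U_\chi(f,y)=c(f)\,e^{ik(f)\cdot(y+x/2)}\,e^{i[\Lambda(y)-\Lambda(y+x)]},
\end{equation}
where $c$ is continuous and has no zeros. Equation (\ref{grad}) also holds for $\chi'$. So $U_{\chi'}$ has the same form, with a continuous coefficient $\tilde c$.

\emph{Step 3: the potential.} We have $e^{-i\Lambda}\mathcal He^{i\Lambda}=q+V$, where $q=\frac12(P-\Gamma Q)\cdot G(P-\Gamma Q)$. Let $R(f):=w(x,k(f))$. For $\varphi,\psi\in C_c^\infty(\Omega)$ define
$$
m(f):=\<\varphi,R(f)\psi\>,\qquad N(f):=i[q+V,R(f)](\varphi,\psi)-(Dm)(f).
$$
The function $m$ is smooth. The function $N$ is continuous, because $V\varphi,V\psi\in L^2$. Apply (\ref{e0}) to $e^{i\Lambda}\varphi,e^{i\Lambda}\psi$ and use (\ref{form}). This gives the identity of distributions
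$$
c\,N=(Dc-\tilde c)\,m\qquad\text{on }\{|f|<r\}.
$$

The distribution $Dc-\tilde c$ does not depend on $\varphi,\psi$. If $m_1,N_1$ come from another pair of test functions, we get $c(Nm_1-N_1m)=0$, hence $Nm_1=N_1m$ pointwise. Fix $f$ and choose the second pair with $m_1(f)\ne0$. It follows that there is a number $\kappa_f$ such that $N(f)=\kappa_f\,m(f)$ for all $\varphi,\psi$.

Since $q$ is quadratic and $k$ is linear, $i[q,R(f)]-DR(f)=l_f(Q,P)R(f)$, where $l_f$ is a complex polynomial of degree at most one. Every $\eta\in C_c^\infty(\Omega_x)$ is of the form $R(f)\psi$ with $\psi\in C_c^\infty(\Omega)$. We conclude that
$$
\big\{l_f(Q,P)+i[V(Q)-V(Q+x)]-\kappa_f\big\}\,\eta=0,\qquad\eta\in C_c^\infty(\Omega_x).
$$
Taking $\eta=1$ on larger and larger open subsets shows that $V(\cdot+x)-V$ is an affine function on $\Omega_x$. Thus the second distributional derivatives of $V$ are invariant under small translations, so they are constant. This proves (i).

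\emph{Step 4: the global statement.} Let $\Omega=\R^n$. If $H$ is admissible, (\ref{form}) shows that $e^{i[\Lambda(\cdot+x)-\Lambda]}$ is almost periodic for small $x$. Taking products of translates gives the same for all $x$.

Conversely, under the conditions in (ii), $q+V$ is a real Hamiltonian of degree at most two. It is essentially self-adjoint on $C_c^\infty(\R^n)$ and generates quasi-free automorphisms \cite[Ch.~4]{Fo}. Hence $H=e^{i\Lambda}\,\overline{(q+V)}\,e^{-i\Lambda}$. Finally $e^{i\Lambda}$ normalizes $\W$, since
$$
e^{\pm i\Lambda}w(x,p)e^{\mp i\Lambda}=e^{\pm i[\Lambda(Q)-\Lambda(Q+x)]}\,w(x,p)\in\W .
$$
\end{proof}

\begin{Remark}
The operators $P_1^2+\cos Q_2$ and $P^2+\cos P_1$ are admissible, each being the sum of a quadratic Hamiltonian and of an element of $\W$ commuting with it. So one can drop neither the invertibility of $G$ nor the requirement that $H$ be a differential operator on $\Omega$.
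\end{Remark}

\section{The automorphism group}\label{secaut}

Let $\mathscr F\subset\mathscr F_{\rm b}$ consist of the functions whose derivatives of every positive order are almost periodic.

\begin{Theorem}\label{aut}
Let $\Xi=\R^{2n}$. For $F\in\mathscr F$ the unitary $e^{i\Op(F)}$ normalizes $\W$. Every automorphism of $\W$ has the form
$$
\Ad\big(u\,e^{i\Op(F)}\big)\circ\theta_\omega\circ\gamma_S ,
$$
with $u\in\W$ unitary, $F\in\mathscr F$, $\omega\in\Sigma$ and $S\in{\rm Sp}(\Xi)$.
\end{Theorem}

The possible obstruction is a line bundle over $\Sigma$. The algebra $\W$ is the Rieffel deformation of $C(\Sigma)$, so by \cite[Th.~5.1 and Rem.~6.4]{BM} a twisted crossed product of $\W$ by $\Xi$ is isomorphic to $C(\Sigma;\mathbb K)$, where $\mathbb K$ denotes the compact operators. We use an explicit morphism of this kind and combine it with the Connes--Thom isomorphism, as is done for the $K$-groups of deformed algebras in \cite{Ri,BM}. The passage to $2\times2$ matrices is Connes' device for comparing an action with a cocycle perturbation \cite{Co}.

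\begin{Lemma}\label{bundle}
Suppose that $S_\Phi=1$ and that $f\mapsto a(f)$ is norm continuous. Then there is a strongly continuous family $(Y_\omega)_{\omega\in\Sigma}$ of unitaries in $L^2(\R^n)$ such that $\Ad Y_\omega=\theta_\omega\Phi\theta_\omega^{-1}$ on $\W$.
\end{Lemma}

\begin{proof}
The operators $w_\omega(f):=\theta_\omega\Phi\theta_\omega^{-1}[w(f)]=\theta_\omega[a(f)]\,w(f)$ satisfy (\ref{weyl}), are strongly continuous in $f$ and generate $\W$. By the Stone--von Neumann theorem they are unitarily equivalent to the $w(f)$. Write $\pi_0=\int\rho_0(f)w(f)df$, with $\rho_0$ a Gaussian. Then $\varpi_\omega:=\int\rho_0(f)w_\omega(f)df$ is a norm continuous family of rank one projections. We claim that it has the same class in $K_0(C(\Sigma;\mathbb K))$ as the constant family $\pi_0$.

For a $C^*$-algebra $\mathcal C$ with a continuous action of $\Xi$, let $\mathcal C\rtimes\Xi$ be the crossed product twisted by $e^{i\sigma/2}$. As $\sigma$ vanishes on both factors of $\R^n\times\R^n$, it is an iterated ordinary crossed product $(\mathcal C\rtimes\R^n)\rtimes\R^n$. So there is an isomorphism $K_0(\mathcal C)\cong K_0(\mathcal C\rtimes\Xi)$, natural for equivariant morphisms \cite{Co}.

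Take $\mathcal C=M_2(\W)$ with the action $\Ad\,{\rm diag}(w(f),\Phi[w(f)])$, which is continuous because $a$ is. The matrix units $e_{11},e_{22}$ are fixed by the action and equivalent in $\mathcal C$. They define two equivariant morphisms $\mathbb C\to\mathcal C$ which agree on $K_0$. By naturality, the images $\rho_0e_{11}$ and $\rho_0e_{22}$ of the projection $\rho_0\in\mathbb C\rtimes\Xi$ have the same class in $K_0(\mathcal C\rtimes\Xi)$.

For each $\omega$, the maps $c\mapsto\theta_\omega(c)$ and $f\mapsto{\rm diag}(w(f),w_\omega(f))$ form a covariant pair. The integrated forms give a morphism $\mathcal C\rtimes\Xi\to C(\Sigma;M_2(\mathbb K))$. Indeed, its values on $L^1(\Xi;\mathcal C)$ have the form $\int d(f)w(f)df$ with $d\in L^1(\Xi;C(\Sigma;\mathcal C))$, and $\int\rho(f)w(f)df$ is compact for every scalar $\rho\in L^1(\Xi)$. This morphism sends our two projections to ${\rm diag}(\pi_0,0)$ and ${\rm diag}(0,\varpi_\omega)$, which proves the claim.

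A stably trivial line bundle is trivial, as one sees by taking determinants. So the ranges of the $\varpi_\omega$ admit a continuous unit section $\eta_\omega$. Let $Y_\omega$ be the unique unitary with $Y_\omega w(f)Y_\omega^*=w_\omega(f)$ and $Y_\omega\psi_0=\eta_\omega$. The vectors $Y_\omega w(f)\psi_0=w_\omega(f)\eta_\omega$ depend continuously on $\omega$, and the $w(f)\psi_0$ form a total set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Let $F\in\mathscr F$. The map $z\mapsto F(\cdot+z)-F(z)$ extends to a continuous map $\Sigma\ni\omega\mapsto F_\omega\in\mathscr F_{\rm b}$. So $Z_\omega:=e^{i\Op(F_\omega)}$ is strongly continuous in $\omega$, and
\begin{equation}\label{Z}
\beta_z(Z_0)=e^{iF(z)}Z_z,\qquad z\in\Xi .
\end{equation}
The operator $T=Z_0w(f)Z_0^*$ lies in $\mathbb B_{\rm u}$, and $\beta_z(T)=e^{i\sigma(z,f)}Z_zw(f)Z_z^*$ has almost periodic matrix elements. By Lemma \ref{werner}, $T\in\W$. The same applies to $-F$, so $Z_0$ normalizes $\W$.

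Now let $\Phi$ be any automorphism. Composing on the right with $\gamma_{S_\Phi}^{-1}$, we may assume $S_\Phi=1$. For small $f$ write $a(f)=\lambda(f)a_1(f)$, with $\lambda(f)\in\T$, $\ld(a_1(f))=0$ and $a_1(f)\to1$ as $f\to0$. By (\ref{coc}) and (\ref{det}), $\lambda(f+g)=\lambda(f)\lambda(g)$ near $0$. Hence $\lambda$ agrees near $0$ with a character of $\Xi$, namely $f\mapsto\lambda(f/N)^N$ for $N$ large, which we still denote by $\lambda$. Composing on the right with $\theta_\lambda^{-1}$ makes $a$ norm continuous at $0$, and then everywhere by (\ref{coc}).

Take $Y_\omega$ as in Lemma \ref{bundle}. The unitaries $\beta_z(Y_\omega)$ and $Y_{\omega+z}$ implement the same automorphism, so they differ by a scalar. Since $\Xi$ is contractible, we can write
\begin{equation}\label{Y}
\beta_z(Y_\omega)=e^{i\phi(\omega,z)}Y_{\omega+z},
\end{equation}
with $\phi$ real and continuous and $\phi(\omega,0)=0$. Then
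$$
\phi(\omega,z+z')=\phi(\omega,z)+\phi(\omega+z,z'),
$$
because the two sides agree modulo $2\pi$ and coincide for $z=0$.

Choose a real $\rho\in C_c^\infty(\Xi)$ of integral $1$ and put $h(\omega)=\int\rho(z')\phi(\omega,z')dz'$. Replacing $Y_\omega$ by $e^{-ih(\omega)}Y_\omega$ changes $\phi(0,z)$ in (\ref{Y}) into
$$
F(z):=\phi(0,z)+h(z)-h(0)=\int\rho(z')\,[\phi(0,z+z')-\phi(0,z')]\,dz' .
$$
This function is smooth, and for $|\nu|\ge1$ one has
$$
\partial^\nu F(z)=(-1)^{|\nu|}\int(\partial^\nu\rho)(z')\,\phi(z,z')\,dz' .
$$
The right-hand side extends continuously to $z\in\Sigma$. Thus $F\in\mathscr F$.

Let $u:=Y_0Z_0^*$. Since $\beta_z(Y_0)=a(z)^*Y_0$, both factors are in $\mathbb B_{\rm u}$. By (\ref{Z}) and (\ref{Y}), $\beta_z(u)=Y_zZ_z^*$ has almost periodic matrix elements. So $u\in\W$ by Lemma \ref{werner}, and $\Phi=\Ad(uZ_0)$.
\end{proof}

\section{Applications}

We first state the answer to the problem studied in \cite{FV}.

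\begin{Corollary}\label{fv}
Let $V\in L^2_{\rm loc}(\R^n)$ be real and let $H$ be any self-adjoint extension of $(-\frac12\Delta+V)|_{C_c^\infty(\R^n)}$. Then $H$ is admissible if and only if $V$ is a polynomial of degree at most two. If $V$ is not such a polynomial and $H$ commutes with complex conjugation, then $e^{itH}\W e^{-itH}\not\subset\W$ for almost every $t$.
\end{Corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. The set $T=\{t\mid\alpha_t(\W)\subset\W\}$ is a semigroup. Complex conjugation preserves $\W$ and reverses time, so $T$ is a group, and $T\ne\R$.

Describing membership in $\W$ by the closed conditions (\ref{closed}), one sees that $\{(t,f)\mid\alpha_t[w(f)]\in\W\}$ is Borel. Hence $\R\setminus T$ is analytic, and $T$ is Lebesgue measurable \cite[21.10]{Ke}. A proper measurable subgroup of $\R$ is null.
\end{proof}

\begin{Remark}
The corollary covers anharmonic oscillators and $N$-body Coulomb Hamiltonians. Stronger singularities, such as that of the Lennard-Jones potential, are covered by Theorem \ref{main}(i), applied to a ball avoiding them.

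One cannot replace ``almost every $t$'' by ``every $t\neq0$''. There are smooth non-quadratic potentials with the same spectrum as the harmonic oscillator \cite{MT}, and for them $e^{itH}$ is a scalar at certain times $t\ne0$.
\end{Remark}

We return to a general symplectic space with a countable separating subset. In the presence of a continuous symmetry, a single automorphism is already rigid.

\begin{Corollary}\label{sym}
Let $\mathscr T$ be a subgroup of ${\rm Sp}(\Xi)$ under which every non-zero vector has an uncountable orbit, and let $\Phi$ be an automorphism of $\W$. If $\Phi\gamma_T\Phi^{-1}$ is quasi-free for all $T\in\mathscr T$, in particular if $\Phi$ commutes with all the $\gamma_T$, then $\Phi$ is quasi-free.
\end{Corollary}

\begin{proof}
Let $S=S_\Phi$. By Proposition \ref{linear} we have $\Phi\gamma_T=\theta_\omega\gamma_{T'}\Phi$ with $T'=STS^{-1}$. Evaluating on $w(f)$ gives $\supp a(Tf)=T'\supp a(f)$. So the countable set $\bigcup_f\supp a(f)$ is invariant under $S\mathscr TS^{-1}$, and it must be $\{0\}$. Hence $a$ is scalar, and by (\ref{coc}) it is a character.
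\end{proof}

\begin{Remark}
Let $\Xi$ be the space of Cauchy data of a scalar field on $\R^d$, with test functions in $C_c^\infty$ or in the Schwartz space. Space translations satisfy the hypothesis of Corollary \ref{sym}. So every translation invariant dynamics on $\W$ is quasi-free at each time. No continuity in time and no particular representation are assumed.
\end{Remark}

\begin{Corollary}\label{fock}
Let $\mathfrak h$ be a separable Hilbert space, with $\sigma={\rm Im}\<\cdot,\cdot\>$, and let $\W$ act in the Fock space over $\mathfrak h$. A unitary $U$ which commutes with the number operator and normalizes $\W$ is, up to a phase, the second quantization of a unitary of $\mathfrak h$.
\end{Corollary}

\begin{proof}
Apply Corollary \ref{sym} with $\mathscr T=\T$, acting by scalar multiplication. It gives $\Ad U=\theta_\omega\gamma_S$. Commutation with $\mathscr T$ makes $S$ complex linear, hence unitary. It also gives $\omega(-f)=\omega(f)$, so $\omega(f)=\omega(f/2)^2=1$. The Fock representation is irreducible, and the assertion follows.
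\end{proof}

Thus the evolution of a Bose gas or of a Bose--Hubbard model, in any external potential, normalizes the Weyl algebra only at those times at which it is the second quantization of a one-particle unitary, up to a phase.

\begin{thebibliography}{99}

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, Cambridge University Press, 1996.

\bibitem{BM} I. Belti\c t\u a and M. M\u antoiu, \emph{Rieffel deformation and twisted crossed products}, Int. Math. Res. Not. (2014), 551--567.

\bibitem{BG} D. Buchholz and H. Grundling, \emph{The resolvent algebra: a new approach to canonical quantum systems}, J. Funct. Anal. 254 (2008), 2725--2779.

\bibitem{Co} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\R$}, Adv. Math. 39 (1981), 31--55.

\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering}, J. Math. Phys. 36 (1995), 3902--3921.

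\bibitem{FV} M. Fannes and A. Verbeure, \emph{On the time evolution automorphisms of the CCR-algebra for quantum mechanics}, Commun. Math. Phys. 35 (1974), 257--264.

\bibitem{Fa} I. Farah, \emph{Combinatorial Set Theory of $C^*$-algebras}, Springer, 2019.

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Fr} N. Frantzikinakis, \emph{Additive functions modulo a countable subgroup of $\R$}, Colloq. Math. 95 (2003), 117--122.

\bibitem{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier 34 (1984), 241--260.

\bibitem{KR} V. Kanovei and M. Reeken, \emph{On Baire measurable homomorphisms of quotients of the additive group of the reals}, Math. Log. Quart. 46 (2000), 377--384.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

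\bibitem{MSTV} J. Manuceau, M. Sirugue, D. Testard and A. Verbeure, \emph{The smallest $C^*$-algebra for canonical commutations relations}, Commun. Math. Phys. 32 (1973), 231--243.

\bibitem{MT} H. P. McKean and E. Trubowitz, \emph{The spectral class of the quantum-mechanical harmonic oscillator}, Commun. Math. Phys. 82 (1982), 471--495.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and II, Academic Press, 1972 and 1975.

\bibitem{Ri} M. A. Rieffel, \emph{$K$-groups of $C^*$-algebras deformed by actions of $\R^d$}, J. Funct. Anal. 116 (1993), 199--214.

\bibitem{SN} I. E. Segal and J. von Neumann, \emph{A theorem on unitary representations of semisimple Lie groups}, Ann. of Math. 52 (1950), 509--517.

\bibitem{Sl} J. Slawny, \emph{On factor representations and the $C^*$-algebra of canonical commutation relations}, Commun. Math. Phys. 24 (1972), 151--170.

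\bibitem{We} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. 25 (1984), 1404--1411.

\bibitem{X1} \emph{Obstructions to infinite-volume dynamics on the resolvent CCR algebra}, preprint, arXiv:2612.12270.

\bibitem{X2} \emph{Measure-averaged extensions of the resolvent CCR algebra and their dynamics}, preprint, arXiv:2612.18326.

\end{thebibliography}

\end{document}
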